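\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\PML{\mathcal{PML}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\e{\epsilon}
\newcommand{\gp}[2]{(#1|#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{A sharp dichotomy for random Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which random walks on the mapping class group give Heegaard splittings of large distance, and how fast the distance grows. For a non-elementary walk, with no moment condition, there are two possibilities. Either a finite index subgroup of the group generated by the walk extends over a non-trivial compression body inside one of the handlebodies, and the distance is bounded; or the distance differs from the displacement of the walk in the curve complex by a tight error. In the second case the distance grows almost surely at exactly the drift of the walk, with exponentially small lower deviations, and inherits the central limit theorem. The same criterion decides whether a random Heegaard splitting is hyperbolic with probability tending to one.

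Subject code: 37E30, 20F65, 57M50.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a closed orientable surface $\Sigma$ of genus $g\ge2$, with mapping class group $G$. A probability distribution $\mu$ on $G$ determines a random walk $w_n=a_1\cdots a_n$, whose increments $a_i$ are independent with law $\mu$. Throughout, $H$ denotes the subgroup generated by the support of $\mu$. It is \emph{non-elementary} if it contains two pseudo-Anosov elements with disjoint fixed sets. For handlebodies $V$ and $W$ with boundary $\Sigma$, we write $d(V,W)$ for the distance between their disc sets in the complex of curves. This is the \emph{distance} of the Heegaard splitting $V\cup_\Sigma W$. The \emph{random Heegaard splitting} of Dunfield and Thurston \cite{dt} is $M(w_n)=V\cup_\Sigma w_nV$.

Maher \cite{maher} proved that $d(V,w_nV)$ lies between $\ell_1n$ and $\ell_2n$ with probability tending to one, for some $\ell_2\ge\ell_1>0$. He assumed that $\mu$ has finite support, and that the semi-group generated by the support contains a \emph{complete} subgroup, one whose pseudo-Anosov fixed points are dense in $\PML$. We remove the first assumption, replace the second by a necessary and sufficient condition, and find the exact rate of growth.

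We say that $V$ is \emph{obstructed} if some finite index subgroup of $H$ extends over a non-trivial compression body $C\subset V$ with outer boundary $\Sigma$, and \emph{unobstructed} otherwise. Choose a curve $x_0$, and put $|h|=d(x_0,hx_0)$. All moments of $\mu$ refer to this function. The \emph{drift} $\ell\in(0,\infty]$ is $\lim\frac1n\mathbb{E}|w_n|$ if $\mu$ has finite first moment, and is infinite otherwise.

\begin{theorem}\label{theorem:main}
Let $\mu$ be any probability distribution on $G$ whose support generates a non-elementary subgroup $H$, and let $V$ and $W$ be handlebodies with boundary $\Sigma$. If $V$ or $W$ is obstructed, then $d(V,hW)$ is bounded as $h$ runs over $H$. Otherwise the following hold.
\begin{enumerate}
\item Almost surely, $\frac1n d(V,w_nW)\to\ell$.
\item For each $r<\ell$ there are constants $K,c>0$, depending only on $\mu$ and $r$, such that for all $n$,
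\[ \P\big(d(V,w_nW)\le rn\big)\le Ke^{-cn}. \]
\item The errors $\Delta_n=|w_n|-d(V,w_nW)$ are tight, that is,
\[ \sup_n\P(|\Delta_n|>s)\to0\quad\text{as }s\to\infty. \]
If $\mu$ has a finite exponential moment, then this supremum decays exponentially in $s$, and $\Delta_n=O(\log n)$ almost surely.
\end{enumerate}
\end{theorem}

The order $\log n$ cannot be improved (Proposition \ref{prop:log}). For elementary $H$ there is a simpler, deterministic statement (Proposition \ref{prop:elementary}). Together with Theorem \ref{theorem:main}, it shows that for \emph{every} $\mu$, $V$ and $W$, either the distance is bounded on $H$ or the errors $\Delta_n$ are tight.

The obstruction is also the only way in which a non-elementary walk can fail to produce hyperbolic manifolds.

\begin{corollary}\label{cor:hyperbolic}
Suppose that $H$ is non-elementary. Then $M(w_n)$ is hyperbolic with probability tending to one if and only if $V$ is unobstructed. In that case, $M(w_n)$ is hyperbolic of Heegaard genus $g$ outside an event of exponentially small probability.
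\end{corollary}

As the error is tight, limit laws for $|w_n|$ pass to the splitting distance. Call $\mu$ \emph{non-arithmetic} if the support of some convolution power of $\mu$ contains two elements with different translation lengths in the complex of curves. For non-elementary $H$ this holds whenever the walk can return to the identity.

\begin{corollary}\label{cor:clt}
Suppose that $H$ is non-elementary, and that $V$ and $W$ are unobstructed. If $\mu$ is non-arithmetic with finite second moment, then $(d(V,w_nW)-\ell n)/\sqrt n$ converges in law to a non-degenerate centred Gaussian. If $\mu$ has infinite second moment, then there is no sequence $c_n$ for which $(d(V,w_nW)-c_n)/\sqrt n$ converges in law.
\end{corollary}

Finally, the lower bound survives even if the handlebody is chosen after the gluing map is known.

\begin{theorem}\label{theorem:all}
Suppose that $H$ is non-elementary. For each $r<\ell$ there are constants $K,c>0$ such that for all $n$,
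\[ \P\big(d(V,w_nV)\le rn\text{ for some unobstructed }V\big)\le Ke^{-cn}. \]
In particular, if no handlebody is obstructed, then $\frac1n\min_V d(V,w_nV)\to\ell$ almost surely, where the minimum is over all handlebodies with boundary $\Sigma$.
\end{theorem}

Several authors have strengthened Maher's theorem. Lubotzky, Maher and Wu \cite{lmw} obtained a linear lower bound with exponential decay, for finitely supported walks on suitable subgroups of a complete group. The closest earlier work is that of Maher and Schleimer \cite{ms}, who showed that the compression body graph is hyperbolic of infinite diameter. Combined with \cite{mt}, this gives a linear lower bound with exponential decay for walks which act non-elementarily on that graph, and Gou\"ezel's theorem \cite{gouezel} removes the need for moment conditions there. These arguments do not identify the rate of growth of the splitting distance, and their hypotheses are sufficient but not necessary. For the powers of one pseudo-Anosov map, the corresponding dichotomy follows from work of Abrams and Schleimer \cite{as} and of Biringer, Johnson and Minsky \cite{bjm}.

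If $V$ is obstructed, then the orbit $Hx_0$ stays a bounded distance from the disc set of $V$ (Lemma \ref{lemma:obstructed}). So $V$ is unobstructed as soon as one pseudo-Anosov element of $H$ has a fixed point outside the limit set of the disc set. This limit set is nowhere dense in $\PML$ \cite{masur}, so under Maher's hypothesis every handlebody is unobstructed. For an example outside the scope of the results above, let $H$ be a non-elementary group of mapping classes which extend over a handlebody $U$. Then $H$ fixes a vertex of the compression body graph. However, if $d(U,V)$ is large, then the two disc sets have disjoint limit sets by quasiconvexity, and so $V$ is unobstructed.

\subsection{Outline}

Section \ref{section:prelim} collects background. In Section \ref{section:measure} we show that the limit set of an unobstructed disc set has harmonic measure zero. The topological input is a compactness property: a sequence of compression bodies has a subsequence with a common sub-compression body, whose limit set contains the limits of their meridians. This is a form of the stability theorem of \cite{ms}, which is proved there using train tracks and subsurface projections. We give a direct proof, based on the disc surgery of Casson and Long \cite{cl}, as developed by Long \cite{long} and Ackermann \cite{ack}. As in \cite{maher}, we then maximize harmonic measure over a family of disc sets. Here the supremum is attained, and the simplest maximizers form a finite invariant set.

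In Section \ref{section:barriers} we deduce that a long block of the walk is usually a \emph{barrier}, a segment which no unobstructed disc set can cross. (The word is borrowed from Yang \cite{yang}; see \cite{hyz} for related arguments which count Heegaard splittings in the Teichm\"uller metric.) We need barriers which are aligned with both the past and the future of the walk, as in the work of Gou\"ezel \cite{gouezel} and Choi \cite{choi}. We find them by conditioning once forwards and once backwards in time.

In Section \ref{section:distance} we take one such barrier near each end of the walk. The disc sets of $V$ and $w_nW$ lie on opposite sides of both, so the splitting distance is at least the distance between the two barriers, up to a constant. Theorem \ref{theorem:all} comes from a periodic chain of barriers.

\section{Preliminaries}\label{section:prelim}

\subsection{The complex of curves}

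Let $\C$ be the vertex set of the complex of curves of $\Sigma$, with the metric $d$ of the one-skeleton. The Gromov product is
\[ \gp xy_p=\tfrac12\big(d(p,x)+d(p,y)-d(x,y)\big), \]
and we omit the subscript when $p=x_0$. By Masur and Minsky \cite{mm1}, there is a $\delta>0$ such that
\begin{equation}\label{eq:hyp}
\gp xz_p\ge\min\{\gp xy_p,\gp yz_p\}-\delta
\end{equation}
for all $p,x,y,z$. Equivalently, of the three sums of distances obtained by pairing off four points, the largest exceeds the next by at most $2\delta$.

Fix a hyperbolic metric on $\Sigma$. We use the following description of the Gromov boundary $\partial\C$.

\begin{theorem}[Klarreich \cite{klarreich}, Hamenst\"adt \cite{hamenstadt}]\label{theorem:boundary}
The boundary $\partial\C$ is the set of minimal filling geodesic laminations. For a sequence of curves $\alpha_i$ and $\lambda\in\partial\C$, the following are equivalent: $\alpha_i\to\lambda$; every Hausdorff accumulation point of the geodesics $\alpha_i$ contains $\lambda$; every accumulation point of the $\alpha_i$ in $\PML$ has support $\lambda$.
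\end{theorem}

Two pseudo-Anosov elements have equal or disjoint fixed sets. An elementary subgroup of $G$ is finite, or preserves a multicurve, or has a finite index subgroup generated by a pseudo-Anosov element; see \cite{ivanov}.

\subsection{Random walks}

The \emph{reflected} walk is generated by $\widetilde\mu(h)=\mu(h^{-1})$. Its position at time $n$ has the law of $w_n^{-1}$, and it generates the same group $H$.

\begin{theorem}[\cite{km,klarreich,maher-pa}]\label{theorem:converge}
Suppose that $H$ is non-elementary. Then $w_nx_0$ converges almost surely to a point of $\partial\C$. The law $\nu$ of this point, called harmonic measure, is non-atomic, and satisfies $\nu(X)=\sum_h\mu(h)\nu(h^{-1}X)$. The probability that $w_n$ is pseudo-Anosov tends to one.
\end{theorem}

\begin{theorem}[Gou\"ezel {\cite[Theorems 1.1 and 1.2]{gouezel}}]\label{theorem:gouezel}
Suppose that $H$ is non-elementary. Then $\ell>0$, and for each $r<\ell$ there is a $\kappa>0$ such that $\P(|w_n|\le rn)\le e^{-\kappa n}$ for all $n$.
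\end{theorem}

Gou\"ezel, and also Choi \cite{choi}, assume that the \emph{semi-group} generated by the support contains two pseudo-Anosov elements with disjoint fixed sets. This follows from our hypothesis. Otherwise, by Theorem \ref{theorem:converge}, there would be a pair of points of $\partial\C$ preserved by $w_n$ with probability tending to one. The same would be true of $a_{n+1}=w_n^{-1}w_{n+1}$, and so $H$ would preserve the pair.

\subsection{Coarse geometry}

A \emph{segment} is an ordered pair $(p,q)$ of points of $\C$, and its length is $d(p,q)$. A point $x$ is \emph{$K$-behind} the segment if $\gp xq_p\le K$, and \emph{$K$-beyond} it if $\gp xp_q\le K$. These two products add up to $d(p,q)$.

\begin{lemma}\label{lemma:between}
\begin{enumerate}
\item If $x$ is $K$-behind and $y$ is $K$-beyond a segment $(p,q)$ of length greater than $2K+\delta$, then $\gp xy_p\le K+\delta$ and $\gp xy_q\le K+\delta$.
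\item If $\gp xy_p\le K$ and $\gp xy_{p'}\le K$, then $d(x,y)\ge d(p,p')-2K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, $\gp yq_p>K+\delta$, while $K\ge\min\{\gp xy_p,\gp yq_p\}-\delta$ by \eqref{eq:hyp}. This bounds $\gp xy_p$, and the other bound is symmetric. For the second part, add the inequality $d(x,y)\ge d(x,p)+d(p,y)-2K$ to the corresponding one for $p'$, and apply the triangle inequality twice.
\end{proof}

The next lemma says when two segments follow one another. It is needed only for Theorem \ref{theorem:all}.

\begin{lemma}\label{lemma:consecutive}
Let $K'=2K+5\delta$, and let $B=(p,q)$ and $B'=(p',q')$ be segments of length greater than $K+K'$. Suppose that $u$ is $K$-behind both, that $v$ is $K$-beyond $B$ and $K$-behind $B'$, and that $z$ is $K$-beyond both. Then every point $x$ is $K'$-beyond $B$ or $K'$-behind $B'$.
\end{lemma}

\begin{proof}
Suppose that $x$ is neither. Then $\gp xp_q$ and $\gp up_q$ exceed $K'$, whereas $\gp vp_q$ and $\gp zp_q$ are at most $K$. By \eqref{eq:hyp}, we have $\gp xu_q>K'-\delta$, and both $\gp xv_q$ and $\gp uz_q$ are at most $K+\delta$. Hence
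\begin{align*}
&d(x,v)+d(u,z)-d(x,u)-d(v,z)\\
&\qquad=2\big(\gp xu_q+\gp vz_q-\gp xv_q-\gp uz_q\big)>4\delta.
\end{align*}
The same argument at $p'$, with $u$ and $z$ interchanged, gives
\[ d(x,v)+d(u,z)-d(x,z)-d(u,v)>4\delta. \]
These two inequalities contradict hyperbolicity.
\end{proof}

\subsection{Compression bodies}

Let $A$ be a multicurve, that is, a possibly empty set of disjoint, non-isotopic, essential simple closed curves. The \emph{compression body} $V_A$ is built from $\Sigma\times[0,1]$ by attaching two-handles along $A\times\{0\}$ and filling any boundary spheres with balls. Its outer boundary is $\Sigma=\Sigma\times\{1\}$, and it is \emph{trivial} if $A$ is empty. A \emph{meridian} of a compression body $V$ is an essential simple closed curve in $\Sigma$ which bounds a disc in $V$, or equivalently, by Dehn's lemma, which is null-homotopic in $V$. The meridians form the \emph{disc set} $\D(V)$, and we write $\Lambda(V)$ for its limit set in $\partial\C$.

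A compression body is determined by its disc set, up to homeomorphism fixing $\Sigma$, and $C$ embeds in $V$ fixing $\Sigma$ exactly when $\D(C)\subset\D(V)$; see \cite{bv}. In that case we write $C\subset V$. For example, $V_A\subset V$ whenever $A\subset\D(V)$. There are countably many compression bodies, they are permuted by $G$, and $h$ extends over $C$ exactly when $hC=C$. Thus a compression body is \emph{obstructed} if it contains a non-trivial compression body with finite $H$-orbit. The unobstructed compression bodies form an $H$-invariant set, which is closed under passing to sub-compression bodies. Our proofs of Theorems \ref{theorem:main} and \ref{theorem:all} apply to all non-trivial compression bodies.

Masur and Minsky \cite[Theorem 1.1]{mm3} showed that disc sets are quasiconvex, with a constant depending only on $\Sigma$. So there is a $Q$ such that for every $V$,
\begin{equation}\label{eq:qc}
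d(x_0,\D(V))\le\gp\alpha\beta+Q\quad\text{for all }\alpha,\beta\in\D(V).
\end{equation}

\begin{lemma}\label{lemma:obstructed}
If $V$ is obstructed, then $Hx_0$ lies in a bounded neighbourhood of $\D(V)$.
\end{lemma}

\begin{proof}
Let $C\subset V$ be non-trivial with finite orbit. Then $d(hx_0,\D(V))\le d(x_0,\D(h^{-1}C))$, and the right hand side takes finitely many values.
\end{proof}

The following is a standard outermost arc argument, applied to a sequence.

\begin{lemma}\label{lemma:surgery}
Let $V_i$ be a sequence of compression bodies containing $V_A$. If some curve is a meridian of infinitely many $V_i$ but not of $V_A$, then there is such a curve disjoint from $A$.
\end{lemma}

\begin{proof}
Choose such a curve $m$, transverse to $A$, with $|m\cap A|$ as small as possible, and suppose that $m$ meets $A$. For each $i$ with $m\in\D(V_i)$, take disjoint discs in $V_i$ bounded by $A$, and a transverse disc bounded by $m$. An arc of intersection which is outermost in one of the former discs cuts off a subarc $a$ of $A$ whose interior misses $m$. Its endpoints divide $m$ into arcs $m'$ and $m''$, and the simple closed curves $a\cup m'$ and $a\cup m''$ are null-homotopic in $V_i$. There are finitely many possibilities for $a$, so one of them occurs for infinitely many $i$. After a small isotopy, each of the two resulting curves meets $A$ fewer times than $m$ does. Their product is $m$, so one of them is not null-homotopic in $V_A$. This contradicts the choice of $m$.
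\end{proof}

Let $k(V)$ be the largest size of a multicurve in $\D(V)$. This number is $G$-invariant, and
\begin{equation}\label{eq:monotone}
C\subsetneq V\quad\text{implies}\quad k(C)<k(V).
\end{equation}
Indeed, a largest multicurve $A\subset\D(C)$ can be enlarged in $\D(V)$, by Lemma \ref{lemma:surgery} applied to the constant sequence $V$.

\section{Unobstructed disc sets have measure zero}\label{section:measure}

The aim of this section is the following zero--one law.

\begin{theorem}\label{theorem:zero}
Suppose that $H$ is non-elementary, and let $V$ be a compression body. Then $\nu(\Lambda(V))$ equals one if $V$ is obstructed, and zero otherwise.
\end{theorem}

We shall deduce it from a compactness statement, which does not involve the random walk.

\begin{proposition}\label{prop:stability}
Let $V_i$ be a sequence of compression bodies with $d(x_0,\D(V_i))$ bounded. After passing to a subsequence, there is a compression body $C$, contained in every $V_i$, with the following property. If meridians $\alpha_i\in\D(V_i)$ converge to $\lambda\in\partial\C$ along some further subsequence, then $\lambda\in\Lambda(C)$. In particular, $\Lambda(C)$ contains every point which lies in infinitely many $\Lambda(V_i)$.
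\end{proposition}

We begin with a version of the surgery of Casson and Long \cite{cl}.

\begin{lemma}\label{lemma:cl}
Let $\alpha$ and $\beta$ be distinct simple closed geodesics which are meridians of $V$. Suppose that $\alpha$ has length at least $2N$, and that each of its subarcs of length $N$ meets $\beta$. Then there is a subarc $I\subset\alpha$ of length between $N$ and $3N$, and a subarc $J\subset\beta$ with interior disjoint from $I$, such that $J$ and a subarc of $I$ together form a meridian of $V$.
\end{lemma}

\begin{proof}
Choose transverse discs $D$ and $E$ in $V$ bounded by $\alpha$ and $\beta$. The arcs of $D\cap E$ match the points of $\alpha\cap\beta$ in pairs, and the matching is non-crossing on each of the two circles. The points cut $\alpha$ into \emph{gaps}, each of length at most $N$. Call a subarc of $\alpha$ \emph{saturated} if it is a union of gaps, and the points of $\alpha\cap\beta$ which it contains are matched among themselves. The complement of one gap is saturated, and has length at least $N$.

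Let $I$ be a shortest saturated arc of length at least $N$. If its endpoints are matched with each other, then deleting its first and last gaps leaves a saturated arc or nothing. If they are not, then $I$ consists of two saturated arcs separated by a gap. In both cases $I$ is a union of at most three arcs of length at most $N$.

Among the arcs of $D\cap E$ with endpoints in $I$, choose one which is outermost in $E$. It cuts off a subarc $J$ of $\beta$. As $I$ is saturated, the interior of $J$ misses $I$. Let $I'\subset I$ be the subarc joining the endpoints of $J$. Both $I'$ and $J$ are homotopic in $V$, relative to their endpoints, to the chosen arc of $D\cap E$. So the simple closed curve $I'\cup J$ is null-homotopic in $V$. It is essential in $\Sigma$, because geodesics form no bigons.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stability}]
Choose a multicurve $A$, as large as possible, which lies in $\D(V_i)$ for infinitely many $i$. Pass to this subsequence, and let $C=V_A$. By Lemma \ref{lemma:surgery} and the choice of $A$, a curve which is a meridian of infinitely many $V_i$ is a meridian of $C$.

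Now suppose that $\alpha_i\to\lambda$ along a further subsequence, and choose $\beta_i\in\D(V_i)$ at bounded distance from $x_0$. We may assume that the geodesics $\alpha_i$ and $\beta_i$ have Hausdorff limits $\alpha_\infty$ and $\beta_\infty$. By Theorem \ref{theorem:boundary}, the lamination $\alpha_\infty$ contains $\lambda$, and $\beta_\infty$ does not. The complementary regions of $\lambda$ are ideal polygons, so a geodesic ray which does not cross $\lambda$ lies in a leaf or is asymptotic to one, and therefore accumulates on all of $\lambda$. It follows that every half-leaf of $\alpha_\infty$ accumulates on all of $\lambda$, and that every half-leaf of $\beta_\infty$ crosses $\lambda$ transversely.

Give $\lambda$ a transverse measure. The \emph{mass} of a compact geodesic arc is the measure of the set of leaves, in the universal cover, which meet a lift of the arc. Mass is upper semicontinuous under convergence of arcs. As the measure has no atoms, arcs in leaves of $\alpha_\infty$ have mass zero. Fix $\e>0$.

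\begin{claim}\label{claim:short}
There is an $N$ such that the following holds for all $i\ge N$. If $I\subset\alpha_i$ is a subarc of length at least $N$, and $J\subset\beta_i$ is a subarc with interior disjoint from $I$, then $J$ has length at most $N$ and mass at most $\e$.
\end{claim}

\begin{proof}
Otherwise there are counterexamples $I_N$ and $J_N$ for all $N$. Parametrize each arc from an endpoint. Along a subsequence, the $I_N$ converge to a half-leaf of $\alpha_\infty$, and the $J_N$ converge either to a half-leaf of $\beta_\infty$ or to a compact arc of mass at least $\e$. In both cases the limit of the $J_N$ crosses $\lambda$ transversely at an interior point. The limit of the $I_N$ accumulates on $\lambda$, so it crosses the interior of the limit of the $J_N$ transversely. Transverse crossings are stable, so $I_N$ meets the interior of $J_N$ for some $N$, a contradiction.
\end{proof}

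Fix this $N$. For all large $i$, the geodesic $\alpha_i$ is distinct from $\beta_i$ and has length at least $2N$, and by semicontinuity all of its subarcs of length at most $3N$ have mass at most $\e$. For such $i$, there is a meridian of $V_i$ with length at most $4N$ whose intersection number with $\lambda$ is at most $2\e$. Indeed, if some subarc of $\alpha_i$ of length $N$ misses $\beta_i$, then Claim \ref{claim:short} shows that $\beta_i$ is such a meridian. If not, we may use the meridian from Lemma \ref{lemma:cl}, whose arc $J$ is controlled by Claim \ref{claim:short}.

Only finitely many curves have length at most $4N$, so one of these meridians occurs for infinitely many $i$, and is thus a meridian of $C$. Letting $\e$ tend to zero, we find meridians $m_j$ of $C$ with $i(m_j,\lambda)\to0$. Their lengths are bounded below, so any accumulation point in $\PML$ has zero intersection number with $\lambda$, and hence has support $\lambda$. By Theorem \ref{theorem:boundary}, $m_j\to\lambda$, as required.
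\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:zero}]
The obstructed case follows from Lemma \ref{lemma:obstructed}. Let $s$ be the supremum of $\nu(\Lambda(V))$ over unobstructed compression bodies, and suppose that $s>0$. Let $\mathcal{M}$ be the set of unobstructed compression bodies which attain the supremum.

We first show that if the $V_i$ are unobstructed and $\nu(\Lambda(V_i))\to s$, then infinitely many $V_i$ contain a common member of $\mathcal{M}$. The set of pairs lying in infinitely many of the sets $\Lambda(V_i)\times\Lambda(V_i)$ has $(\nu\times\nu)$-measure at least $s^2$. As $\nu$ is non-atomic, it contains a pair of distinct points. Along the corresponding subsequence, $d(x_0,\D(V_i))$ is bounded, by \eqref{eq:qc}. Proposition \ref{prop:stability} gives a further subsequence, and a compression body $C$ contained in all of its terms, with $\Lambda(C)\supset\limsup\Lambda(V_i)$. So $C$ is unobstructed and $\nu(\Lambda(C))\ge s$, which means that $C\in\mathcal{M}$.

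In particular $\mathcal{M}$ is not empty. Let $\mathcal{M}_0$ consist of those members of $\mathcal{M}$ with the least value of $k$. This set is finite, for otherwise one of its members would properly contain a member of $\mathcal{M}$, contrary to \eqref{eq:monotone}. For $C\in\mathcal{M}_0$ we have
\[ s=\nu(\Lambda(C))=\sum_h\mu(h)\,\nu(\Lambda(h^{-1}C)), \]
and each $\nu(\Lambda(h^{-1}C))$ with $h\in H$ is at most $s$. Therefore $h^{-1}\mathcal{M}_0\subset\mathcal{M}_0$ for every $h$ in the support of $\mu$. As $\mathcal{M}_0$ is finite, these inclusions are equalities, and $H$ preserves $\mathcal{M}_0$. The members of $\mathcal{M}_0$ are non-trivial, since $s>0$, and have finite orbits. They are therefore obstructed, a contradiction.
\end{proof}

\section{Barriers}\label{section:barriers}

In this section $H$ is non-elementary, and $\eta=1/80$. We shall choose constants $K_1,K_2,K_3$ and $L$, in this order, all depending only on $\mu$. The first comes from a familiar consequence of the fact that $\nu$ has no atoms.

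\begin{lemma}\label{lemma:shadow}
There is a $K_1>0$ such that for all $n$ and all $x\in\C$,
\[ \P\big(\gp x{w_nx_0}>K_1\big)\le\eta\quad\text{and}\quad\P\big(\gp x{w_n^{-1}x_0}>K_1\big)\le\eta. \]
\end{lemma}

\begin{proof}
Let $w_n'$ be an independent copy of the walk. By \eqref{eq:hyp},
\[ \P\big(\gp x{w_nx_0}>K_1\big)^2\le\P\Big(\sup_m\gp{w_mx_0}{w'_mx_0}>K_1-\delta\Big). \]
The two walks almost surely converge to distinct points, so the supremum is almost surely finite. The right hand side is therefore at most $\eta^2$ for large $K_1$. The second inequality is the first one for the reflected walk.
\end{proof}

Set $K_2=2K_1+5\delta$. Given $K_3\ge K_2+\delta$, we call a segment $B$ a \emph{barrier} if its length exceeds $2K_3+\delta$, and every unobstructed compression body $V$ satisfies the following two conditions.
\begin{itemize}
\item If one point of $\D(V)$ is $K_2$-behind $B$, then all are $K_3$-behind $B$.
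\item If one point of $\D(V)$ is $K_2$-beyond $B$, then all are $K_3$-beyond $B$.
\end{itemize}
The set of barriers is invariant under $H$.

\begin{lemma}\label{lemma:exist}
There are $K_3\ge K_2+\delta$ and $L\ge1$ such that $(x_0,w_Lx_0)$ is a barrier with probability at least $1-3\eta$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the disc sets of all unobstructed $V$ which satisfy $d(x_0,\D(V))\le K_2+\delta+Q$, and let
\[ \rho=\sup\{\gp z{w_nx_0}: z\in Z,\ n\ge0\}, \]
with $\rho=0$ if $Z$ is empty. Consider a sample path converging to $\lambda$. If $\rho=\infty$, then there are $z_i\in Z$ and $n_i$ with $\gp{z_i}{w_{n_i}x_0}\to\infty$. This forces $n_i\to\infty$, and so $z_i\to\lambda$. By Proposition \ref{prop:stability}, $\lambda$ lies in $\Lambda(C)$ for some unobstructed $C$. There are countably many such $C$, so Theorem \ref{theorem:zero} shows that $\rho$ is almost surely finite. Choose $K_3\ge K_2+\delta$ so that $\P(\rho>K_3)\le\eta$, both for the walk and for the reflected walk. Then choose $L$ so that $\P(|w_L|\le2K_3+\delta)\le\eta$.

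Suppose that the first condition fails for $(x_0,w_Lx_0)$. Then some unobstructed $V$ has meridians $x$ and $z$ with $\gp x{w_Lx_0}\le K_2$ and $\gp z{w_Lx_0}>K_3$. By \eqref{eq:hyp} we have $\gp xz\le K_2+\delta$, so $z\in Z$ by \eqref{eq:qc}, and hence $\rho>K_3$. Thus the first condition fails with probability at most $\eta$. The second condition is equivalent to the first one for $(x_0,w_L^{-1}x_0)$, so it also fails with probability at most $\eta$.
\end{proof}

We fix these constants from now on. Barriers give lower bounds for distances between disc sets, as follows.

\begin{lemma}\label{lemma:two}
Let $V$ and $W$ be unobstructed, with meridians $x$ and $y$ respectively. If $(p,q)$ and $(p',q')$ are barriers, with $x$ being $K_2$-behind both and $y$ being $K_2$-beyond both, then
\[ d(V,W)\ge d(p,p')-2(K_3+\delta). \]
\end{lemma}

\begin{proof}
Every $z\in\D(V)$ is $K_3$-behind both barriers, and every $z'\in\D(W)$ is $K_3$-beyond both. By the first part of Lemma \ref{lemma:between}, $\gp z{z'}_p$ and $\gp z{z'}_{p'}$ are at most $K_3+\delta$. Now apply the second part.
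\end{proof}

We next show that a long stretch of the walk is very likely to contain a barrier in a prescribed position.

\begin{proposition}\label{prop:many}
Let $x,x',y,y'\in\C$ and $m\ge0$. With probability at least $1-4\cdot2^{-m/L}$, there is a time $0\le t\le m-L$ such that $(w_tx_0,w_{t+L}x_0)$ is a barrier, the points $x$ and $x'$ are $K_1$-behind it, and the points $w_my$ and $w_my'$ are $K_1$-beyond it.
\end{proposition}

\begin{proof}
Let $b=\lfloor m/L\rfloor$. For $1\le i\le b$, put $s_i=w_{(i-1)L}^{-1}w_{iL}$ and $B_i=(w_{(i-1)L}x_0,w_{iL}x_0)$.

Let $E_i$ be the event that $B_i$ is not a barrier, or that one of $x$ and $x'$ is not $K_1$-behind $B_i$. This event is determined by $s_1,\dots,s_i$. The point $x$ is $K_1$-behind $B_i$ exactly when $\gp{w_{(i-1)L}^{-1}x}{s_ix_0}\le K_1$. So by Lemmas \ref{lemma:shadow} and \ref{lemma:exist}, the probability of $E_i$ given $s_1,\dots,s_{i-1}$ is at most $5\eta=1/16$.

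Let $F_i$ be the event that one of $w_my$ and $w_my'$ is not $K_1$-beyond $B_i$. The point $w_my$ is $K_1$-beyond $B_i$ exactly when
\[ \gp{a_{iL+1}\cdots a_my}{s_i^{-1}x_0}\le K_1. \]
So $F_i$ is determined by the increments after time $(i-1)L$, and its probability given the increments after time $iL$ is at most $2\eta<1/16$.

By successive conditioning, forwards in time for the $E_i$ and backwards for the $F_i$, any $j$ specified events from one of the two families all occur with probability at most $16^{-j}$. If no $B_i$ is as required, then at least $b/2$ events from one family occur. The probability of this is at most $2\cdot2^b\cdot16^{-b/2}=2^{1-b}\le4\cdot2^{-m/L}$.
\end{proof}

The bound is independent of $x,x',y,y'$. We may therefore apply it to any $m$ consecutive increments of a longer walk, conditioning on all the others and allowing the four points to depend on them.

\section{Growth of the splitting distance}\label{section:distance}

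We now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
If $V$ is obstructed, then
\[ d(V,hW)\le d(\D(V),hx_0)+d(x_0,\D(W)) \]
is bounded on $H$, by Lemma \ref{lemma:obstructed}. The same holds if $W$ is obstructed, since $d(V,hW)=d(W,h^{-1}V)$.

Suppose that both are unobstructed. The triangle inequality gives
\begin{equation}\label{eq:upper}
d(V,w_nW)\le|w_n|+d(x_0,\D(V))+d(x_0,\D(W)).
\end{equation}
For a lower bound, choose $x\in\D(V)$ and $y\in\D(W)$, and let $m\le n/2$. Apply Proposition \ref{prop:many} to the first $m$ increments, and to the last $m$ increments. With probability at least $1-8\cdot2^{-m/L}$, this gives barriers starting at $w_tx_0$ and $w_{t'}x_0$, where $t\le m$ and $n-m\le t'\le n$, such that $x$ is $K_1$-behind both and $w_ny$ is $K_1$-beyond both. As $w_nW$ is unobstructed, Lemma \ref{lemma:two} then gives
\begin{equation}\label{eq:lower}
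d(V,w_nW)\ge d(w_tx_0,w_{t'}x_0)-2(K_3+\delta).
\end{equation}

To prove (2), we may assume that $r>0$. Choose $r'<\ell$ and $0<\e<1/2$ with $r'(1-2\e)>r$, and take $m=\lfloor\e n\rfloor$. Apply Theorem \ref{theorem:gouezel} to each possible pair of times. Outside an event of probability at most $(n+1)^2e^{-\kappa(1-2\e)n}$, we have $d(w_tx_0,w_{t'}x_0)>r'(1-2\e)n$ for all $t\le m$ and $n-m\le t'\le n$. Together with \eqref{eq:lower}, this proves (2) for large $n$, and increasing $K$ takes care of the remaining $n$. None of the constants depends on $V$ or $W$.

By (2) and the Borel--Cantelli lemma, $\liminf\frac1nd(V,w_nW)\ge\ell$ almost surely. If $\ell$ is finite, then $|w_n|/n\to\ell$ almost surely by the subadditive ergodic theorem, and \eqref{eq:upper} gives the matching upper bound. This proves (1).

For (3), note that $\Delta_n$ is bounded below by \eqref{eq:upper}. When \eqref{eq:lower} holds,
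\[ \Delta_n\le\sum_{i\le m}|a_i|+\sum_{n-m<i\le n}|a_i|+2(K_3+\delta). \]
Therefore, for every $s\ge0$,
\begin{equation}\label{eq:tail}
\P\big(\Delta_n>s+2(K_3+\delta)\big)\le8\cdot2^{-m/L}+\P\big(|a_1|+\dots+|a_{2m}|>s\big).
\end{equation}
This also holds if $m>n/2$, as then $\Delta_n\le|w_n|\le|a_1|+\dots+|a_{2m}|$. The right hand side of \eqref{eq:tail} does not depend on $n$, and choosing first $m$ and then $s$ large proves tightness. If $\mu$ has a finite exponential moment, take $m$ to be the integer part of a small multiple of $s$. By the exponential Markov inequality, both terms then decay exponentially in $s$. The Borel--Cantelli lemma now gives $\Delta_n=O(\log n)$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyperbolic}]
A splitting of distance at least three gives a hyperbolic manifold, by Hempel \cite{hempel} and geometrization. If the distance exceeds $2g$, then the Heegaard genus is $g$, by Scharlemann and Tomova \cite{st}. So the unobstructed case follows from Theorem \ref{theorem:main}(2).

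Conversely, suppose that $C\subset V$ is non-trivial with finite orbit. Choose a finite index normal subgroup $H_0$ of $H$ which fixes $C$ and acts trivially on $H_1(\Sigma;\Z/2)$, and let $h\in H_0$. A meridian of $C$ bounds a disc in both $V$ and $hV$, and the two discs form a sphere in $M(h)$. If the meridian is non-separating, then so is the sphere. Otherwise $M(h)$ is the connected sum of two manifolds with Heegaard splittings of positive genera $g_1$ and $g_2$, where $g_1+g_2=g$. As $h$ acts trivially on mod two homology, $H_1(M(h);\Z/2)$ has dimension $g$. The first homology groups of the summands must then have dimensions $g_1$ and $g_2$, so neither summand is $S^3$. In both cases $M(h)$ is reducible, and so is not hyperbolic. Finally, the image of the walk in the finite group $H/H_0$ is an irreducible Markov chain with uniform stationary distribution. Hence the Ces\`aro averages of $\P(w_n\in H_0)$ converge to $1/[H:H_0]>0$.
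\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:clt}]
Choi \cite{choi} proves both statements with $|w_n|$ in place of $d(V,w_nW)$. (Earlier central limit theorems for displacement, due to Benoist and Quint, Horbez, and Mathieu and Sisto, are discussed there.) By Theorem \ref{theorem:main}(3), $\Delta_n/\sqrt n$ tends to zero in probability, so the statements transfer.
\end{proof}

To treat all handlebodies at once, we place barriers along the whole periodic path determined by $w_n$.

\begin{proof}[Proof of Theorem \ref{theorem:all}]
We may assume that $r>0$ and that $n$ is large. Choose $r'<\ell$ and an integer $P\ge4$ with $r'(1-3/P)>r$. Extend $a_1,\dots,a_n$ to an $n$-periodic sequence indexed by $\Z$. Any $n$ consecutive terms are independent with law $\mu$. Let $(y_t)_{t\in\Z}$ be the corresponding path in $\C$, so that $y_t=w_tx_0$ for $0\le t\le n$, and $y_{t+n}=w_ny_t$ for all $t$. Put $n_j=\lfloor jn/P\rfloor$ and $u_j=y_{n_j}$. Outside an event of exponentially small probability, the following two statements hold.
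\begin{enumerate}
\item[(i)] There are times $t_j\in[n_j,n_j+n/(2P)]$, with $t_{j+P}=t_j+n$, such that each $B_j=(p_j,q_j)=(y_{t_j},y_{t_j+L})$ is a barrier, with $u_{j-1},u_j$ being $K_1$-behind it and $u_{j+1},u_{j+2}$ being $K_1$-beyond it.
\item[(ii)] $d(y_t,y_{t'})\ge r'(t'-t)$ whenever $n/(4P)\le t'-t\le n$.
\end{enumerate}
Statement (i) follows from $P$ applications of Proposition \ref{prop:many}, since each $j$ involves at most $n$ consecutive increments. Statement (ii) follows from Theorem \ref{theorem:gouezel}, since by periodicity there are at most $n^2$ pairs of times to consider. The rest of the argument is deterministic, and in it ``behind'' and ``beyond'' refer to the constant $K_2$.

No point is both behind and beyond one barrier. By Lemma \ref{lemma:consecutive}, applied to $u_j,u_{j+1},u_{j+2}$,
\begin{equation}\label{eq:chain}
\text{every point is beyond $B_j$ or behind $B_{j+1}$.}
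\end{equation}
In particular, $p_j$ is behind $B_{j+1}$, and $q_{j+1}$ is beyond $B_j$. By (ii), both $d(p_j,p_{j+1})$ and $d(q_j,q_{j+1})$ exceed $2(K_2+\delta)$.

Let $x$ be any point of $\C$. If $x$ is beyond $B_{j+1}$, then Lemma \ref{lemma:between} gives $\gp{p_j}x_{p_{j+1}}\le K_2+\delta$, and so $d(x,p_{j+1})<d(x,p_j)$. Distances are non-negative integers, so $x$ cannot be beyond all of the $B_j$. Similarly, if $x$ is behind $B_j$ then $d(x,q_j)<d(x,q_{j+1})$, so $x$ cannot be behind all of them. It now follows from \eqref{eq:chain} that there is an index $i$ such that $x$ is beyond $B_j$ for all $j<i$, and behind $B_j$ for all $j>i$. As $w_nB_j=B_{j+P}$, the point $w_nx$ is beyond $B_j$ for all $j<i+P$.

Now let $V$ be unobstructed, and take $x\in\D(V)$. Then $x$ is behind both $B_{i+1}$ and $B_{i+P-1}$, and $w_nx$ is beyond both. The difference $t_{i+P-1}-t_{i+1}$ lies between $(1-3/P)n$ and $n$. By Lemma \ref{lemma:two} and (ii),
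\[ d(V,w_nV)\ge r'(1-3/P)n-2(K_3+\delta)>rn. \]
This proves the estimate. The last assertion of the theorem follows from the Borel--Cantelli lemma, together with Theorem \ref{theorem:main}(1) for one fixed handlebody.
\end{proof}

We next show that the logarithmic error in Theorem \ref{theorem:main} has the correct order. The hypotheses below hold, for example, for any finitely supported walk whose support generates $G$ as a semi-group.

\begin{proposition}\label{prop:log}
Suppose that $\mu$ has finite support, that $H$ is non-elementary, and that $V$ and $W$ are unobstructed. Suppose also that the semi-group generated by the support contains a pseudo-Anosov element $\phi$ which extends over $W$. Then almost surely $\max_{m\le n}|\Delta_m|$ lies between two positive multiples of $\log n$, for all large $n$.
\end{proposition}

\begin{proof}
Only the lower bound remains to be proved. Write $\phi$ as a word of length $N$ in the support. Let $b=\lfloor c\log n\rfloor$, where $c>0$ is so small that $bN$ consecutive increments spell out $b$ copies of this word with probability at least $n^{-1/2}$. Divide the first $n$ increments into blocks of length $bN$, and apply the Borel--Cantelli lemma. Almost surely, for all large $n$, there is a $t\le n-bN$ such that $w_{t+jN}=w_t\phi^j$ for $0\le j\le b$.

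The distance $d(V,w_t\phi^jW)$ does not depend on $j$. On the other hand, the points $w_t\phi^jx_0$ form a quasigeodesic, with constants depending only on $\phi$. Its endpoints $p$ and $q$ are at least $\tau b$ apart, where $\tau>0$ is the translation length of $\phi$. By hyperbolicity, one of its points has distance from $x_0$ at most
\[ \gp pq+O(1)\le\max\{d(x_0,p),d(x_0,q)\}-\tfrac12\tau b+O(1). \]
So $\Delta_{t+jN}$ varies by at least $\frac12\tau b-O(1)$ as $j$ runs from $0$ to $b$.
\end{proof}

We finish with the elementary subgroups, where no randomness is needed. The pseudo-Anosov case is essentially contained in \cite{as} and \cite{bjm}.

\begin{proposition}\label{prop:elementary}
Suppose that $H$ is elementary. If $H$ contains no pseudo-Anosov element, or if $V$ or $W$ is obstructed, then $d(V,hW)$ is bounded on $H$. Otherwise $|h|-d(V,hW)$ is bounded on $H$.
\end{proposition}

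\begin{proof}
If $H$ contains no pseudo-Anosov element, then it has bounded orbits in $\C$. The obstructed case follows from Lemma \ref{lemma:obstructed}, as before. So suppose that $V$ and $W$ are unobstructed, and that a pseudo-Anosov element $\phi$ generates a finite index subgroup of $H$. By \cite[Theorem 1.1]{bjm}, if the stable or unstable lamination of $\phi$ is a limit of meridians of $V$, then a power of $\phi$ extends over a non-trivial compression body in $V$. Hence neither fixed point of $\phi$ lies in $\Lambda(V)\cup\Lambda(W)$. Every unbounded sequence in $Hx_0$ has a subsequence converging to one of these fixed points, and so
\[ R=\sup\{\gp z{hx_0}:z\in\D(V)\cup\D(W),\ h\in H\} \]
is finite. All of $\D(V)$ is $R$-behind the segment $(x_0,hx_0)$, and all of $h\D(W)$ is $R$-beyond it. Lemma \ref{lemma:between} gives $d(V,hW)\ge|h|-2(R+\delta)$ when $|h|>2R+\delta$, and this inequality is trivial for the remaining $h$. The upper bound is the triangle inequality, as in \eqref{eq:upper}.
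\end{proof}

\end{document}
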